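\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm, textheight=24cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{CLAIM}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hgen}{\HH_{gen}}
\newcommand{\Hother}{\HH_{1661}}
\newcommand{\Hgr}{\HH^{gr}_{1661}}
\newcommand{\DIR}{D_{IR}}

\begin{document}

\title{The Iliev--Ranestad divisor and Gorenstein schemes of degree $14$:\\
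a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jelisiejew described the non-smoothable component of the Gorenstein locus of
the Hilbert scheme of $14$ points on $\mathbb{A}^6$ and showed that it meets
the smoothable component over the Iliev--Ranestad divisor. We give a short
proof of this theorem, with no computer calculation and no relative apolarity.
The tangent space is controlled by a determinant of degree $90$ on the space of
cubics. This determinant is non-zero at the symmetric $3\times 3$ determinant
and vanishes to order at least nine along the Iliev--Ranestad divisor, whose
degree is at least ten. Hence it vanishes nowhere else.
\end{abstract}

\section{Introduction}

Fix a complex vector space $V$ of dimension six. The ring $S=\Sym V^*$ of
functions on $V$ acts on $P=\Sym V$ by differentiation, written $s\hook f$.
Every non-zero $f\in P$ defines a finite Gorenstein scheme
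$Z_f=\Spec S/\Ann(f)\subset V$ supported at the origin. Let
\[
X\subset \PP(\Sym^3V)=\PP^{55}
\]
be the open set of cubics which are not cones, that is, whose six first
partials are linearly independent. For $[F]\in X$ the scheme $Z_F$ has Hilbert
function $(1,6,6,1)$ and degree $14$.

Such schemes also appear as linear sections of the affine cone over
$\Gr(2,6)\subset\PP^{14}$. Iliev and Ranestad~\cite{IR} met the corresponding
cubics in their work on varieties of sums of powers and proved that they sweep
out a divisor $\DIR\subset\PP(\Sym^3V)$; see also~\cite{RV}. We recall its
definition in Section~\ref{sec:analysis}.

Let $\HH$ be the Gorenstein locus of the Hilbert scheme of $14$ points on $V$.
The closure $\Hgen\subset\HH$ of the set of reduced schemes is irreducible of
dimension $84$, and its points are called \emph{smoothable}. Let $\Hother$ be
the scheme-theoretic closure of the open subscheme $\HH\setminus\Hgen$. Let
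$\Hgr\subset\Hother$ be the locus of homogeneous ideals, with its reduced
structure. Our aim is a new proof of the following result.

\begin{thm}[{Jelisiejew \cite[Theorem~1.1]{Jel}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The scheme $\Hother$ is smooth and connected; in particular it is reduced.
\item It is the total space of a vector bundle $\pi\colon\Hother\to\Hgr$ of
rank $21$.
\item The assignment $[F]\mapsto [Z_F]$ is an isomorphism $X\to\Hgr$.
\item As sets, $\Hgen\cap\Hother=\pi^{-1}(\DIR\cap X)$. Thus the intersection
is the restriction of the bundle $\pi$ to $\DIR\cap X$, and it is a prime
divisor in $\Hother$.
\end{enumerate}
\end{thm}

As in~\cite{Jel}, the map $\pi$ moves the support to the origin and passes to
the associated graded algebra.

The only earlier proof that we know is the one in~\cite{Jel}; an account is also
given in~\cite{JelThesis}. It develops inverse systems over a Noetherian base
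to construct $\pi$, and then studies the multiplication of apolar quadrics,
which is a square matrix of size $120$. It depends on two machine
calculations: the determinant of this matrix along a line, and the absence of
$\SL_6$-invariants of cubics in degrees below ten. The later work of
Szafarczyk~\cite{Sza} on the tangent space for Hilbert function $(1,n,n,1)$
proceeds by hand for $n\geq 18$, but uses a computer for $n=6$.

We keep the matrix, but we never compute its determinant $\Delta$. Instead we
make four observations, each with a proof of a few lines.
\begin{itemize}
\item $\Delta$ has degree $90$, by a count of first Chern classes.
\item $\Delta$ is non-zero at the determinant of a symmetric $3\times3$
matrix. This reduces to three identities in three variables.
\item $\Delta$ vanishes to order at least $9$ along $\DIR$, by the adjugate
identity for Pfaffians.
\item $\DIR$ has degree at least $10$, because $\binom k3<2k$ for $1\leq k\leq 4$.
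\end{itemize}
Since $90=9\cdot10$, the form $\Delta$ is the ninth power of the equation of
$\DIR$. The vector bundle is found directly inside a Grassmannian of subspaces
of $P$, so no theory of inverse systems in families is needed.

Apart from textbook material we quote two results. Both are used in~\cite{Jel}
as well, and both already underlie the formulation of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(A)] \emph{A Gorenstein subscheme of $V$ of degree $14$ is smoothable
unless it is irreducible with Hilbert function $(1,6,6,1)$} (Casnati,
Jelisiejew and Notari~\cite[Theorem~6.17, Remark~6.18]{CJN}).
\item[(B)] \emph{The set $\DIR$ has codimension one in $\PP(\Sym^3V)$} (Iliev
and Ranestad~\cite[Lemma~1.4]{IR}).
\end{enumerate}
No result of~\cite{Jel} is assumed. Section~\ref{sec:prelims} contains three
elementary lemmas, and Section~\ref{sec:analysis} proves the theorem in three
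Claims.

\subsection*{Acknowledgements of earlier ideas}

Detecting non-smoothability by a small tangent space goes back to Emsalem and
Iarrobino~\cite{EI}; for our Hilbert function see~\cite[Lemma~6.21]{IK}. The
plan of cutting out the intersection of two components by one equation, and the
use of the barycentre, come from Cartwright, Erman, Velasco and
Viray~\cite{CEVV}. The description of the fibres of $\pi$, the multiplication
map, the statement of Claim~\ref{claim:tangent} and the idea of bounding degrees
by invariant theory are from~\cite{Jel}. Lemma~\ref{lem:ER} is due to Elias and
Rossi~\cite{ER}. The nine quadratic relations in Claim~\ref{claim:det} are due
to Iliev and Ranestad~\cite{IR}; they are recalled in a remark of~\cite{Jel},
but do not enter the proof there. Lemma~\ref{lem:inv} is an application of the
classical symbolic method, and a binomial bound of the same kind is used by
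B\"urgisser and Ikenmeyer~\cite[Section~3.3]{BI}. The test cubic of~\cite{Jel}
involves the same five monomials as the symmetric determinant, whose apolar
ideal was found by Shafiei~\cite{Sha}. For that determinant the multiplication
map is an instance of the Foulkes--Howe map; we check the case we need directly.

\section{Preliminaries on finite schemes and invariants}\label{sec:prelims}

Let $\mm\subset S$ be the ideal of the origin and $\hat S$ the completion of $S$
at $\mm$. We will use two standard facts about a point $[Z]\in\HH$ with ideal $I$.

First, smoothability depends only on the abstract scheme $Z$. Indeed, suppose
that $Z$ is a fibre of a finite flat family over an irreducible affine variety,
with reduced general fibre. Lift the six coordinate functions from $Z$ to the
total space. By Nakayama's lemma the lifts embed all nearby fibres in $V$, so
$[Z]\in\Hgen$.

Second, the algebra $S/I$ is self-injective, so the tangent space
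$T_{[Z]}\HH=\Hom_{S/I}(I/I^2,S/I)$ has the same dimension as $I/I^2$. Thus
\begin{equation}\label{eq:tangent}
\dim T_{[Z]}\HH=\dim S/I^2-14 .
\end{equation}

\subsection{Inverse systems of degree three}

The pairing $\langle s,f\rangle=(s\hook f)(0)$ makes $S_d$ dual to $P_d$, and
$\Ann(f)^\perp=S\hook f$. In characteristic zero this is the same as the
contraction pairing with divided powers used in~\cite{Jel}. By Macaulay's
theorem (see~\cite{IK}), the non-empty Gorenstein subschemes of $\Spec S/\mm^4$
are exactly the schemes $Z_f$ with $0\neq f\in P_{\leq3}$.

\begin{lem}\label{lem:module}
Let $f\in P_{\leq 3}$ have cubic part $F$ and quadratic part $q$. Then
$\deg Z_f=14$ if and only if $F$ is not a cone. In this case $Z_f$ has Hilbert
function $(1,6,6,1)$ and
\begin{equation}\label{eq:module}
S\hook f=P_{\leq1}\oplus (S_1\hook F)\oplus\CC(F+q).
\end{equation}
\end{lem}

\begin{proof}
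The left side of~\eqref{eq:module} always lies in the sum of the three spaces on
the right, of dimensions at most $7$, $6$ and $1$. So $\deg Z_f=14$ forces
$\dim S_1\hook F=6$. Conversely, if the map $S_1\to P_2$ given by $F$ is
injective, then its transpose $S_2\to P_1$ is surjective. Hence
$\mm^3\hook f=P_0$, $\mm^2\hook f=P_{\leq1}$ and
$\mm\hook f=P_{\leq 1}\oplus(S_1\hook F)$, and the assertions follow.
\end{proof}

\begin{lem}[Elias--Rossi]\label{lem:ER}
Keep this notation and let $[F]\in X$. Then an automorphism of $\hat S$ carries
the ideal of $Z_F$ to the ideal of $Z_f$. Consequently $Z_f$ is smoothable if
and only if $Z_F$ is, and $\dim T_{[Z_f]}\HH=\dim T_{[Z_F]}\HH$.
\end{lem}

\begin{proof}
As $S_2\hook F=P_1$, there is a linear map $\theta\colon S_1\to S_2$ with
$\theta(\alpha)\hook F=-\frac12\,\alpha\hook q$. Let $\sigma$ be the
automorphism of $\hat S$ with $\sigma(\alpha)=\alpha+\theta(\alpha)$ for
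$\alpha\in S_1$. Define $g\in P_{\leq3}$ by
$\langle s,g\rangle=\langle\sigma(s),f\rangle$, so that $\sigma$ carries the
ideal of $Z_g$ to that of $Z_f$. The cubic part of $g$ is $F$. Its quadratic
part vanishes, since for $\alpha,\beta\in S_1$
\[
\langle\alpha\beta,g\rangle=\langle\alpha\beta,q\rangle
+\langle\alpha\theta(\beta)+\beta\theta(\alpha),F\rangle=0 .
\]
So $Z_g=Z_F$ by~\eqref{eq:module}. The consequences follow from the two facts
above.
\end{proof}

\subsection{Invariants of cubics in six variables}

\begin{lem}\label{lem:inv}
A non-constant homogeneous $\SL(V)$-invariant polynomial on $\Sym^3V$ has degree
at least ten. In degree ten there is at most one, up to a scalar.
\end{lem}

\begin{proof}
Let $R$ be such an invariant, of degree $d$, and let $\tilde R$ be its
polarization. The function
$r(\ell_1,\dots,\ell_d)=\tilde R(\ell_1^3,\dots,\ell_d^3)$ on $V^d$ determines
$R$, because cubes span $\Sym^3V$. It is symmetric, invariant, and cubic in each
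argument. By the first fundamental theorem for $\SL(V)$~\cite[Chapter~II]{Weyl},
it is a linear combination of products of $k=d/2$ determinants
$[\ell_{i_1}\cdots\ell_{i_6}]$, where each $\ell_i$ occurs in exactly three of
the $k$ factors.

Now symmetrize in $\ell_1,\dots,\ell_d$, which does not change $r$. If two
letters of a product occur in the same three factors, then exchanging them
multiplies the product by $(-1)^3$, so this product symmetrizes to zero. In any
product that survives, the $2k$ letters therefore give distinct three-element
subsets of the set of factors. Hence $2k\leq\binom k3$, that is, $k\geq5$. For
$k=5$ each of the ten subsets is used exactly once, which fixes the product up to
sign and renumbering of the letters.
\end{proof}

\section{The component $\Hother$ and the divisor $\DIR$}\label{sec:analysis}

We first recall $\DIR$. Let $\mathbb{S}$ be the $15$-dimensional space of skew
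$6\times6$ matrices and let $C\subset\mathbb{S}$ be the cone over $\Gr(2,6)$,
which consists of the matrices of rank at most two. Classically, $C$ is a
Gorenstein variety of dimension $9$ with Hilbert series
$(1+6t+6t^2+t^3)/(1-t)^9$, and its ideal is generated by the fifteen principal
$4\times4$ Pfaffians, which are linearly independent.

Call a linear embedding $\varphi\colon V\to\mathbb{S}$ \emph{admissible} if
$\varphi(V)$ meets $C$ only at the origin. The nine equations of $\varphi(V)$
then form a regular sequence on $C$. So $\varphi^{-1}(C)$ is a graded Gorenstein
scheme with Hilbert function $(1,6,6,1)$, and it equals $Z_{F_\varphi}$ for a
unique $[F_\varphi]\in X$. By definition, $\DIR\subset\PP(\Sym^3V)$ is the
closure of the set of all $[F_\varphi]$. It is irreducible and stable under
$\SL(V)$, since the same is true of the open set of admissible maps. By~(B) it
is the zero set of an irreducible form $\Theta$.

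The projection $C\to\mathbb{S}/\varphi(V)$ is finite. It is flat because $C$ is
Cohen--Macaulay and the target is smooth of the same dimension. Its general
fibre is reduced and its fibre over zero is $Z_{F_\varphi}$. Therefore
\begin{equation}\label{eq:smoothable}
Z_{F_\varphi}\text{ is smoothable for every admissible }\varphi .
\end{equation}

\paragraph{First, we embed a vector bundle in $\HH$.}
Let $\mathcal{Q}$ be the rank $15$ bundle on $X$ with fibre $P_2/(S_1\hook F)$
over $[F]$, and let $E$ be the total space of
$\mathcal{H}om(\OO(-1),\mathcal{Q})$. A point of $E$ is a line $\CC F$ together
with a linear map $F\mapsto q \bmod S_1\hook F$. By~\eqref{eq:module} it
determines the scheme $Z_{F+q}$. Put $B=V\times E$. This is a vector bundle
$\pi\colon B\to X$ of rank $21$, so it is a smooth irreducible variety of
dimension $76$.

\begin{claim}\label{claim:bundle}
The map $(v,F,q)\mapsto v+Z_{F+q}$ is a closed immersion $B\to\HH$. Its image
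consists of all irreducible schemes with Hilbert function $(1,6,6,1)$, and the
homogeneous ideals in the image form the zero section.
\end{claim}

\begin{proof}
Let $Y\subset\HH$ be the closed set of schemes contained in $\Spec S/\mm^4$,
with its reduced structure. The Hilbert scheme of $\Spec S/\mm^4$ is a closed
subscheme of $\Gr(14,P_{\leq3})$ via $I\mapsto I^\perp$, so $Y$ is a locally
closed subscheme of this Grassmannian. By Lemma~\ref{lem:module}, the points of
$Y$ are the subspaces~\eqref{eq:module}. These subspaces form a subbundle over
$E$, which gives a bijective morphism $E\to Y$.

To invert it, let $M$ be the tautological bundle on $Y$. The projection
$M\to P_3\otimes\OO_Y$ has rank one at every point. Since $Y$ is reduced, its
image $M''$ and its kernel $M'$ are subbundles. The line bundle $M''$ defines a
morphism $Y\to X$. The fibres of $M'$ are $P_{\leq1}\oplus(S_1\hook F)$, so
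$(P_{\leq2}\otimes\OO_Y)/M'$ is the pullback of $\mathcal{Q}$. Discarding cubic
terms gives a map $M''=M/M'\to(P_{\leq2}\otimes\OO_Y)/M'$, that is, a lift
$Y\to E$. The two morphisms are mutually inverse on closed points and both
schemes are reduced, so $E\simeq Y$.

The barycentre $b\colon\HH\to V$ is the morphism given by
$\alpha(b(Z))=\frac1{14}\operatorname{tr}(\alpha\mid\OO_Z)$ for $\alpha\in V^*$.
It commutes with translations, so translation is an isomorphism
$V\times b^{-1}(0)\to\HH$. As $Y$ is closed in $b^{-1}(0)$, the map
$V\times Y\to\HH$ is a closed immersion, and Lemma~\ref{lem:module} identifies
its image. Finally, the ideal of $v+Z_{F+q}$ is homogeneous exactly when $v=0$
and the space~\eqref{eq:module} is graded, that is, $q\in S_1\hook F$.
\end{proof}

From now on we regard $B$ as a subscheme of $\HH$. The leading forms of the
elements of~\eqref{eq:module} span $S\hook F$, so $\pi$ is indeed the passage to
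the associated graded algebra.

\paragraph{Next, we reduce the tangent space to a square matrix.}
Let $[F]\in X$ and $I=\Ann(F)$. Then $I_1=0$ and $\dim I_2=15$. For $a\in I_2$
and $x\in V$ the Leibniz rule gives $a\hook(xF)\in S_1\hook F$, and this space is
annihilated by $I_2$. Hence products of apolar quadrics are orthogonal to
$V\cdot F\subset P_4$, and multiplication is a map
\[
\mu_F\colon\Sym^2I_2\longrightarrow (V\cdot F)^\perp\subset S_4
\]
between spaces of dimension $120=126-6$.

\begin{claim}\label{claim:tangent}
If $\mu_F$ is an isomorphism, then $\dim T_{[Z_F]}\HH=76$.
\end{claim}

\begin{proof}
The ideal $I^2$ is zero in degrees below four, and $(I^2)_4^\perp=V\cdot F$ by
assumption. Let $G\in P_5$ be orthogonal to $I^2$. All first partials of $G$ lie
in $V\cdot F$, so Euler's formula gives $G=FR$ for a quadric $R$. On the
hypersurface $F=0$ we then have $R\,dF=dG=0$. The cubic $F$ is squarefree,
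because a cubic with a repeated factor is a cone. So $R$ vanishes on a dense
subset of this hypersurface and is divisible by $F$, which forces $R=0$. Thus
$S/I^2$ has Hilbert function $(1,6,21,56,6)$ and dimension $90$. Now
apply~\eqref{eq:tangent}.
\end{proof}

\paragraph{Finally, we find the determinant of this matrix.}

\begin{claim}\label{claim:det}
The form $\Theta$ has degree ten, and $\det\mu$ is a non-zero scalar multiple of
$\Theta^9$. In particular, $\mu_F$ is an isomorphism for all
$[F]\in X\setminus\DIR$.
\end{claim}

\begin{proof}
\emph{Step 1: the determinant has degree $90$.}
The spaces $I_2$ and $(V\cdot F)^\perp$ are the fibres of bundles
$\mathcal{I}_2$ and $\mathcal{N}$ on $X$, defined by the exact sequences
\[
0\to\mathcal{I}_2\to S_2\otimes\OO\to V\otimes\OO(1)\to0,\qquad
0\to\mathcal{N}\to S_4\otimes\OO\to V^*\otimes\OO(1)\to0 .
\]
Both have determinant $\OO(-6)$. Since $\mathcal{I}_2$ has rank $15$, we get
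$\det\Sym^2\mathcal{I}_2=(\det\mathcal{I}_2)^{\otimes16}=\OO(-96)$. So $\det\mu$
is a section of $\OO_X(90)$. The cones form a subset of dimension at most
$5+34$ in $\PP^{55}$, so this section extends to a form $\Delta$ of degree $90$.

\smallskip
\emph{Step 2: $\Delta\neq0$.}
Identify $S_1=V^*$ with the space of symmetric $3\times3$ matrices, so that $P$
is the ring of polynomial functions on this space. Let $F\in P_3$ be the
determinant. Its partials are multiples of the six independent $2\times2$
minors, so $[F]\in X$. If $p\in S_1$ has rank one, then $F(m+tp)$ has degree at
most one in $t$ for every matrix $m$, so $p^2\in I_2$, the square being taken
in $S$.

Let $L\subset S_1$ be the three-dimensional space of symmetric matrices whose
image lies in a given plane of $\CC^3$. The matrices of rank one form a smooth
conic in $\PP L$. Choose a basis $a,b,c$ of $L$ in which this conic is
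$\{ra+sb+tc : r^2+s^2+t^2=0\}$. The squares of its points span the hyperplane of
$\Sym^2L$ orthogonal to its equation. Hence
\[
ab,\quad ac,\quad bc,\quad a^2-b^2,\quad a^2-c^2,\quad b^2-c^2\ \in\ I_2 .
\]
The image of $\mu_F$ therefore contains $a^2b^2=(ab)^2$ and
\begin{align*}
a^2bc&=(ab)(ac),\\
a^3b&=(ab)(a^2-c^2)+(ac)(bc),\\
a^4&=(a^2-b^2)(a^2-c^2)+(ab)^2+(ac)^2-(bc)^2 .
\end{align*}
Permuting $a,b,c$, we see that it contains all of $\Sym^4L$.

Now let $G\in P_4$ be orthogonal to the image of $\mu_F$. Then
$24\,G(p)=\langle p^4,G\rangle=0$ for all $p\in L$. Every singular symmetric
matrix lies in some $L$, so $G$ vanishes wherever $F$ does. As $F$ is squarefree,
$G\in V\cdot F$. Thus $\mu_F$ is surjective and $\Delta(F)\neq0$.

\smallskip
\emph{Step 3: $\Theta^9$ divides $\Delta$.}
For $\omega\in\mathbb{S}$ let $\omega^\#\in\mathbb{S}$ be the Pfaffian adjugate.
Its entries are the principal $4\times4$ Pfaffians up to sign, and
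$\omega^\#=\Pf(\omega)\,\omega^{-1}$ for invertible $\omega$. Taking
determinants gives $\Pf(\omega^\#)=\pm\Pf(\omega)^2$, and hence the polynomial
identity
\begin{equation}\label{eq:adjugate}
(\omega^\#)^\#=\pm\Pf(\omega)\,\omega .
\end{equation}
Let $\varphi$ be admissible and $F=F_\varphi$. View $\varphi$ as a skew matrix of
linear forms on $V$. The fifteen entries of $\varphi^\#$ above the diagonal
generate $I$, so they are a basis of $I_2$. This identifies $\Sym^2I_2$ with the
space of quadratic forms in $\eta\in\mathbb{S}$, and $\mu_F$ with the
substitution $\eta=\varphi^\#$.

Let $\lambda$ be a linear form on $\mathbb{S}$ vanishing on $\varphi(V)$.
By~\eqref{eq:adjugate}, the quadratic form $\eta\mapsto\lambda(\eta^\#)$ lies in
the kernel of $\mu_F$. For $\lambda\neq0$ it is non-zero, because the fifteen
Pfaffians are independent. Therefore $\dim\ker\mu_F\geq15-6=9$. This holds on a
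dense subset of $\DIR$, and so at its generic point. The local ring of $X$ at
that point is a discrete valuation ring. Over it, a square matrix whose
reduction has corank at least nine has determinant of valuation at least nine.
Hence $\Theta^9$ divides $\Delta$.

\smallskip
\emph{Step 4: comparison of degrees.}
The group $\SL(V)$ preserves $\DIR$ and has no non-trivial characters, so
$\Theta$ is an invariant. By Lemma~\ref{lem:inv}, $\deg\Theta^9\geq90$. But
$\Theta^9$ divides the non-zero form $\Delta$ of degree $90$. So $\deg\Theta=10$
and the two forms are proportional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set of $[F]\in X$ with $Z_F$ smoothable is closed, so
by~\eqref{eq:smoothable} it contains $\DIR\cap X$. By Lemma~\ref{lem:ER} and
translation, $\pi^{-1}(\DIR\cap X)\subset\Hgen$.

Let $z$ be a closed point of $B^\circ=\pi^{-1}(X\setminus\DIR)$. By
Claims~\ref{claim:tangent} and~\ref{claim:det} and Lemma~\ref{lem:ER}, we have
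$\dim T_z\HH=76$. The smooth closed subscheme $B\subset\HH$ passes through $z$
and also has dimension $76$, so $\HH$ and $B$ coincide as schemes near $z$.
Moreover $z\notin\Hgen$, because $\Hgen$ is irreducible of dimension $84$. Hence
\[
B\cap\Hgen=\pi^{-1}(\DIR\cap X)\quad\text{as sets.}
\]
By~(A) and Claim~\ref{claim:bundle}, every point of $\HH\setminus\Hgen$ lies in
$B$. So $\HH\setminus\Hgen=B^\circ$ as schemes. Since $B$ is integral and closed
in $\HH$, the scheme-theoretic closure of $B^\circ$ is $B$. In other words,
$\Hother=B$.

This proves Point~1. By Claim~\ref{claim:bundle}, $\Hgr$ is the zero section of
$B\to X$, which gives Points~2 and~3. Point~4 is the displayed equality, because
the preimage of a prime divisor in a vector bundle is a prime divisor.
\end{proof}

\begin{remark}
The proof recovers the observation of~\cite{Jel} that $\Theta$ is the unique
invariant of degree ten. By Lemma~\ref{lem:inv}, its polarization on cubes is
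the symmetrization of a product of five determinants in ten letters, with one
letter for each triple of determinants. Any two triples in a five-element set
meet, so this expression vanishes when two letters are equal. Hence $\Theta$
vanishes on sums of nine cubes, another fact recorded in~\cite{Jel}. Step~2
shows that the apolar scheme of the symmetric $3\times3$ determinant is not
smoothable.
\end{remark}

\begin{remark}
In the arXiv text of~\cite{Jel} the divisor of $\det\mu$ is assigned degree ten,
after a calculation on a line through the cube of a linear form. That point is a
cone, so the line leaves $X$. By Claim~\ref{claim:det}, the divisor of $\det\mu$
on $X$ is nine times $\DIR\cap X$, and it is the reduced divisor which has
degree ten. The statement of Theorem~\ref{thm:main} is not affected.
\end{remark}

\end{document}
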